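\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{geometry,xspace,hyperref}

\newcommand{\kmeans}{$k$-\textsc{means}\xspace}
\newcommand{\kmed}{$k$-\textsc{median}\xspace}
\newcommand{\gapsat}{\textsc{Gap-3SAT}\xspace}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\viol}{\mathrm{viol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Near-Linear Exact Algorithms and Matching Conditional Lower Bounds for Stable Instances of Euclidean \kmeans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering instance is $(1+\eps)$-stable if its optimum survives every stretching of the distances by factors between $1$ and $1+\eps$. Friggstad, Khodamoradi and Salavatipour proved that local search solves such instances of \kmeans and \kmed exactly in fixed dimension $d$. The degree of their polynomial running time is $d^{O(d)}\eps^{-O(d/\eps)}$. Time near-linear in the number $n$ of points was known only for stability at least $2+\sqrt3$.

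We give a deterministic algorithm that solves $(1+\eps)$-stable instances in $\RR^d$ exactly in time $2^{O(1/\eps^{d-1})}\,n\log^{O(1)}(n\Delta)$, for every $\eps>0$ and every $k$, where $\Delta$ is the spread. In doubling dimension $d$ the first factor becomes $2^{O(1/\eps^{O(d)})}$. It suffices that either the optimal centres or the optimal partition be stable, so the algorithm also handles the continuous problems.

We then show that the exponent $1/\eps^{d-1}$ is optimal up to a constant factor for every fixed $d\ge2$, unless the randomized Gap Exponential Time Hypothesis fails. The reduction creates stability by an isolation argument that keeps the size of a constraint satisfaction problem linear.
\end{abstract}

\section{Introduction}

The distances in a clustering problem are rarely known exactly, so a meaningful optimum should not depend on their precise values. Bilu and Linial \cite{BL12} and Awasthi, Blum and Sheffet \cite{ABS12} turned this expectation into a promise on the input, called stability or perturbation resilience. In fixed dimension, any constant amount of stability makes \kmeans and \kmed solvable in polynomial time \cite{FKS}. This paper asks how much time is needed.

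An instance consists of a set $\cX$ of data points, or \emph{clients}, a set $\cC$ of candidate centres, a metric $\delta$ on $\cX\cup\cC$, and an integer $k\le|\cC|$. A \emph{solution} is a pair $(S,\sigma)$ with $S\subseteq\cC$, $|S|=k$ and $\sigma:\cX\to S$. Its cost is $\sum_{j\in\cX}\delta(j,\sigma(j))^p$, where $p=1$ for \kmed and $p=2$ for \kmeans. Its \emph{clusters} are the nonempty sets $\sigma^{-1}(s)$. We put $n=|\cX|+|\cC|$. The \emph{spread} $\Delta$ is the ratio of the largest distance to the smallest nonzero distance.

\begin{definition}[$\alpha$-stability]\label{def:stable}
An $\alpha$-perturbation is any function $\delta'$ on $\cX\times\cC$ with $\delta\le\delta'\le\alpha\delta$. An instance is \emph{$\alpha$-centre-stable} if all optimal solutions under all $\alpha$-perturbations have the same set of centres. It is \emph{$\alpha$-partition-stable} if they all have the same clusters.
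\end{definition}

Centre stability is the notion of \cite{FKS}, and partition stability is that of \cite{ABS12}. Neither implies the other: the first allows a client to be equidistant from two optimal centres, and the second allows a cluster to have two equally good centres. When $\cX$ and $\cC$ overlap, one may also require $\delta'$ to be symmetric. Appendix~\ref{app:sym} shows that this changes $\alpha-1$ only by a constant factor, so our results hold under either convention.

\subsection{Previous work}

In general metrics, polynomial-time algorithms were obtained for stability $3$ \cite{ABS12}, then $1+\sqrt2$ \cite{BL16}, and then $2$ \cite{AMM17}. Cohen-Addad and Schwiegelshohn \cite{CS17} connected stability with local search.

Friggstad, Khodamoradi and Salavatipour \cite{FKS} reached stability $1+\eps$ in doubling dimension $d$. Their algorithm tries all swaps of up to $\rho=d^{O(d)}\eps^{-O(d/\eps)}$ centres and takes time $n^{O(\rho)}\log(n\Delta)$. They also proved hardness in unbounded dimension, and they asked for faster algorithms. Khodamoradi, Mansouri and Zilles \cite{KMZ} extended the same local search to penalties and to non-unique optima. They also showed that, under ETH, $(1+O(n^{-16}))$-stable \kmed in $\RR^6$ has no $f(k)n^{o(k)}$-time algorithm. Agarwal, Chang, Munagala, Taylor and Welzl \cite{ACMTW} solved partition-stable instances in $\RR^d$ in time $O(nk^2+n\log^{O(1)}n)$ for constant $\alpha>2+\sqrt3$, and for $\alpha\ge 2+\sqrt3$ in the plane. They left open whether $\alpha$ can be reduced.

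Approximation is better understood. Cohen-Addad, Feldmann and Saulpic \cite{CFS} gave near-linear time approximation schemes in doubling metrics. Cohen-Addad, Karthik, Saulpic and Schwiegelshohn \cite{CKSS} improved the time in $\RR^d$ to $2^{\tilde O(1/\eps^{d-1})}n\log^{O(1)}n$ and proved an almost matching bound under Gap-ETH. Neither bound settles the stable problem. A $(1+\eps)$-approximation can get most clusters of a stable instance wrong if a few clusters carry most of the cost, and hardness of approximation need not persist on stable instances.

\subsection{Our Results}

Throughout, $0<\eps\le1$ and $d$ is fixed. Hidden constants may depend on $d$, except in exponents written $O(d)$ or $O(1)$, where they are absolute. Distance evaluations and arithmetic operations take unit time.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm for \kmeans and \kmed that, given $\eps$, finds the optimal centres of every $(1+\eps)$-centre-stable instance and the optimal clusters of every $(1+\eps)$-partition-stable instance. Its running time is
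\[
2^{O(1/\eps^{d-1})}\cdot n\log^{O(1)}(n\Delta)
\]
in $\RR^d$ for $d\ge2$, and $2^{O(1/\eps^{O(d)})}\cdot n\log^{O(1)}(n\Delta)$ in metrics of doubling dimension $d$.
\end{theorem}

This answers the questions of \cite{FKS} and \cite{ACMTW}. Since centres are allowed to move, it extends to the continuous problems.

\begin{corollary}\label{cor:cont}
For $\cC=\RR^d$, the optimal clusters of a $(1+\eps)$-partition-stable instance can be found within the Euclidean bound of Theorem~\ref{thm:alg}, where $n$ and $\Delta$ are the size and spread of $\cX$.
\end{corollary}

In $\gapsat(B,\gamma)$ we are given a 3CNF formula on $N$ variables, each in at most $B$ clauses. We must decide whether it is satisfiable or every assignment violates at least $\gamma N$ clauses. Randomized Gap-ETH \cite{Dinur,MR} is the hypothesis that, for some $B,\gamma,\xi>0$, this problem has no bounded-error algorithm with running time $O(2^{\xi N})$. (The bound on occurrences is obtained by the linear-size reduction of \cite{PY}.)

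\begin{theorem}\label{thm:hard}
Fix $d\ge2$ and one of \kmeans and \kmed. Consider instances in $\RR^d$ that consist of distinct points with polynomially bounded integer coordinates and are $(1+\eps)$-stable in both senses. Suppose that for every $c>0$ they can be solved in time $2^{c/\eps^{d-1}}\mathrm{poly}(n)$. Then for all $B,\gamma,\xi>0$, $\gapsat(B,\gamma)$ has a bounded-error algorithm with running time $O(2^{\xi N})$. That is, randomized Gap-ETH fails.
\end{theorem}

{\bf Techniques:}
We keep two ideas from \cite{FKS}. The error of an improvement step is charged only to clients that change their centre. Also, following \cite{CS17}, stability is applied to a perturbation that favours the current solution. In place of a small swap, our step is a dynamic program over the whole instance. Repeated shifting has been used in a similar spirit on planar graphs \cite{AABCD,BJV}.

The dynamic program takes from \cite{CFS} the treatment of badly cut clients and centres and the indexing of tables by rounded cost. As in \cite{CKSS}, errors are averaged over the level of the cut. We add three ingredients.
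\begin{enumerate}
\item A client that keeps its centre incurs no error, however expensive it is. This is what makes exact recovery possible.
\item The precision at a location depends on how badly it is cut. Together with the second-order estimate behind Dudley's polytope approximation \cite{Dudley}, this removes all logarithms from the exponent. Variable precision plays a similar role for TSP in \cite{KNW}.
\item Near-ties can hide gains that are far below this precision. A small bonus in the objective and a recentring step recover enough of them to give convergence in logarithmically many rounds.
\end{enumerate}
For the lower bound, the strong PCPs used in \cite{FKS} enlarge the formula too much. We use sparse parity constraints instead, adapting the isolation lemmas of \cite{VV,CIKP}.

{\bf Outline of the paper:}
Section~\ref{sec:alg} proves Theorem~\ref{thm:alg} and Corollary~\ref{cor:cont}. Section~\ref{sec:road} divides the proof of Theorem~\ref{thm:hard} into three reductions, which occupy Sections~\ref{sec:iso}--\ref{sec:geo}.

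\section{Solving Stable Instances in Near-Linear Time}\label{sec:alg}

Let $\theta=\eps/10$ and let $\eta=2^{-t}=\Theta(\eps)$, where $t\ge9$ is an integer and $\eta/\theta$ is below a sufficiently small constant depending on $d$. Write $\mathsf T$ for a bound of the form given in Theorem~\ref{thm:alg}. Let $V$ be the set of locations in $\cX\cup\cC$; balls $B(x,r)$ are subsets of $V$. Scale the metric so that the smallest nonzero distance is at least $2^{11}$ and is $O(1)$. Let $H$ be the least integer for which $2^{H-3}$ is at least the diameter.

We use a fixed net tree. Let $Y_0=V$, and for $1\le i\le H$ let $Y_i$ be a maximal subset of $Y_{i-1}$ with pairwise distances above $2^{i-2}$. Each point of $Y_{i-1}$ has a parent in $Y_i$ within distance $2^{i-2}$. The descendants in $V$ of a point $y\in Y_i$ form a \emph{cell} of level $i$ with \emph{representative} $y$, and they lie within $2^{i-1}$ of $y$. Let $P_i(x)$ be the level-$i$ cell containing $x$. For $\lambda\ge1$, a ball of radius $\lambda2^i$ meets $O(\lambda^d)$ cells of level $i$. The tree and the lists of nearby cells can be built in time $n\log^{O(1)}(n\Delta)$ \cite{KL}.

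As in \cite{ACMTW}, we first replace the distances by a convenient approximation. A level-$i$ cell with representative $y$ is \emph{remote} from client $j$ if $i=0$ or $2^i\le\eta\,\delta(j,y)$. The \emph{blocks} of $j$ are the remote cells with no remote ancestor. They partition $V$. For $c$ in a block of $j$ with representative $y$, put
\[
w(j,c)=\bigl((1+\eta)\,\delta(j,y)\bigr)^p .
\]
Since $|\delta(j,c)-\delta(j,y)|\le\eta\,\delta(j,y)/2$, we have
\begin{equation}\label{eq:w}
\delta(j,c)^p\le w(j,c)\le(1+5\eta)\,\delta(j,c)^p .
\end{equation}
Write $w(j,S)=\min_{c\in S}w(j,c)$ and $w(S)=\sum_jw(j,S)$. For a set $A$ of clients, write $w(A,c)=\sum_{j\in A}w(j,c)$. Let $\sigma_S$ assign each client to a $w$-nearest centre in $S$. Let $\textsc{Recentre}(S)$ choose, for each cluster $A$ of $\sigma_S$, a candidate $c$ minimizing $w(A,c)$. Sets of fewer than $k$ centres are always padded arbitrarily.

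\begin{lemma}\label{lem:basic}
$\sigma_S$, $w(S)$ and $\textsc{Recentre}(S)$ can be computed in time $\eta^{-d}n\log^{O(1)}(n\Delta)$.
\end{lemma}
\begin{proof}
At each level, $O(\eta^{-d})$ cells are not remote from $j$. So a search from the root finds the blocks of $j$ in $O(\eta^{-d}H)$ steps. Marking the cells that meet $S$ then gives $\sigma_S$ and $w(S)$. For a cluster $A$, take the union of the search trees of its clients, and record the cost of each client at each of its blocks. On a leaf of this union, $w(A,\cdot)$ is constant and equals the sum of the records on the path from the root. Choose the best leaf that contains a candidate.
\end{proof}

Algorithm~\ref{alg:main} combines this step with a procedure \textsc{Refine}, which we construct next.

\begin{algorithm}[h]
\caption{Refine or Recentre}\label{alg:main}
\begin{algorithmic}
\State $S\gets$ any $k$ candidates
\Loop
\State $S'\gets$ whichever of $\textsc{Refine}(S)$ and $\textsc{Recentre}(S)$ has the smaller $w$-cost
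\If{$w(S)-w(S')<\theta/10$} \Return $(S,\sigma_S)$ \EndIf
\State $S\gets S'$
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{A Structural Theorem}

Fix a set $S$ of $k$ centres. Put $\sigma=\sigma_S$, $w_j=w(j,\sigma(j))$ and $a_j=\delta(j,\sigma(j))$. For another solution $(O,\tau)$ define
\[
J=\{j:\tau(j)\ne\sigma(j)\},\qquad
D=\sum_{j\in J}\bigl(w_j+w(j,\tau(j))\bigr),\qquad
G=\sum_{j\notin J}\bigl(w_j-w(j,O)\bigr).
\]
Thus $D$ is the weight of the clients that move, and $G\ge0$ is what the others would gain by moving. Put $r_j=a_j+\delta(j,\tau(j))$, so that $\sum_{j\in J}r_j^p\le2D$. The next theorem does not assume stability.

\begin{theorem}\label{thm:structure}
There are $c_0=c_0(d)$, $\kappa=\eta^{O(d)}$, and a deterministic procedure \textsc{Refine} with running time $\mathsf T$, such that
\[
w(\textsc{Refine}(S))\le\sum_jw(j,\tau(j))+c_0\eta\,(D+1)-\kappa G
\]
for every solution $(O,\tau)$ in which $w(j,\tau(j))\le2w(j,O)$ for all $j$.
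\end{theorem}

In this subsection we define a family of configurations and show that one of them is cheap. Section~\ref{sec:dp} finds a cheap one and completes the proof.

\medskip\noindent{\bf Hierarchies}\\
A \emph{hierarchy} is a sequence of nested partitions of $V$ into \emph{regions}, at levels $0,\dots,H$. Level-$i$ regions have diameter at most $2^i$, each region has at most $2^{O(d)}$ children, and $V$ is the only region of level $H$. We use the shifts of Chan \cite{Chan} and a version of Talwar's decomposition \cite{Talwar}.

\begin{lemma}\label{lem:hier}
One can construct $O(H/\eta)$ hierarchies, each in time $n\log^{O(1)}(n\Delta)$, with the following property. For every level $i$ and every $Z\subseteq V$ of diameter $\rho$, the fraction of hierarchies in which no level-$i$ region contains $Z$ is $O(\rho/2^i+\eta)$. In $\RR^d$, the regions of level $i<H$ are cut out by a grid of side $2^i/d$.
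\end{lemma}
\begin{proof}
We may assume $i<H$ and $\rho\le2^i$. In $\RR^d$, let $M=2^t+1$. For $0\le\pi<M$, shift all the grids by $\frac{\pi2^H}{Md}(1,\dots,1)$. As $M$ is odd, each coordinate of the shift takes $M$ equally spaced values modulo $2^i/d$. So a fraction $O(\rho/2^i+1/M)$ of the shifts cuts $Z$.

In a doubling metric, let $M=H2^t$ and fix an order on $V$. For $0\le\pi<M$ and $1\le l<H$, tag each point with the first point of $Y_{l-1}$ within distance $(1+\pi/M)2^{l-2}$. Two points share a region of level $i\ge1$ if their tags agree at all levels $l\ge i$. Packing bounds the number of children. At level $l\ge i$, only $O(1)$ net points can tag a point of $Z$. The ball around each splits $Z$ only if its radius lies in an interval of length $\rho$. This excludes a fraction $O(\rho/2^l+1/M)$ of the values $\pi$, and we sum over $l$.
\end{proof}

Probabilities and expectations below refer to a uniformly chosen hierarchy from this family. The cells do not depend on this choice.

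\medskip\noindent{\bf Configurations}\\
Fix a hierarchy. A \emph{piece} of level $i$ is a nonempty intersection of a cell and a region, both of level $i$. Each region has $O(1)$ pieces. For a level-$i$ cell $P$, let $N(P)$ be the union of the level-$i$ cells whose representatives are within $10\cdot2^i$ of the representative of $P$. Define $N^+(P)$ in the same way with radius $2^{10}\cdot2^i$. For $x\in P$,
\begin{equation}\label{eq:N}
B(x,9\cdot2^i)\subseteq N(P)\subseteq B(x,11\cdot2^i),\qquad B(x,1000\cdot2^i)\subseteq N^+(P).
\end{equation}
In particular, $N(P_i(x))$ grows with $i$.

Let $h(P)$ be the least $h\ge0$ such that one region of level $i+h$ contains $N^+(P)$. Call $P$ \emph{good} if $h(P)\le t$, and \emph{bad} otherwise. Cells of levels $0$ and $H$ are good. The \emph{precision} of a good cell is
\[
q(P)=\bigl\lceil\tfrac32\,(t-h(P))\bigr\rceil\le2t .
\]
Lemma~\ref{lem:hier} gives $\Pr[h(P)\ge h]=O(2^{-h})$ for $h\le t+1$. Hence
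\begin{equation}\label{eq:prob}
\Pr[P\text{ bad}]=O(\eta),\qquad
\Ex\bigl[2^{-q(P)}\mathbf 1_{P\text{ good}}\bigr]\le\sum_{h=0}^tO(2^{-h})\,2^{-3(t-h)/2}=O(\eta).
\end{equation}

\begin{definition}
A \emph{configuration} consists of a nonempty set $U\subseteq\cC$ of open centres and a \emph{label} $\Lambda_P$ for each good cell $P$. Call a set \emph{occupied} if it meets $U$, and let $i$ be the level of $P$.
\begin{itemize}
\item If $N(P)$ is not occupied, then $\Lambda_P=\emptyset$.
\item Otherwise $\Lambda_P$ is a set of occupied pieces of level $\max\{0,i-q(P)\}$ inside $N^+(P)$, at least one of which is inside $N(P)$.
\item In $\RR^d$ we also require $|\Lambda_P|\le c_12^{q(P)(d-1)/2}$, for a sufficiently large $c_1=c_1(d)$.
\end{itemize}
\end{definition}

For a level-$l$ piece $T$ whose cell has representative $y$, put $\bar\delta(x,T)=\delta(x,y)+2^{l-1}$ if $l\ge1$, and $\bar\delta(x,T)=\delta(x,y)$ if $l=0$. This overestimates the distance from $x$ to any point of $T$ by at most $2^l$, and it is exact for $l=0$.

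A point $x$ is \emph{served} by the lowest good cell $P\ni x$ with a nonempty label. We put $u(x)=\min_{T\in\Lambda_P}\bar\delta(x,T)$. If $x$ is served at level $i$, then
\begin{equation}\label{eq:u}
\delta(x,U)\le u(x)\le12\cdot2^i,\qquad\text{and } u(x)=0\text{ if }i=0 .
\end{equation}

\begin{lemma}\label{lem:labels}
Every nonempty $U\subseteq\cC$ extends to a configuration with the following property. If $x$ is served at level $i\ge1$ and $P_{i-1}(x)$ is good, then $u(x)\le\delta(x,U)+2\cdot2^{i-q(P_i(x))}$.
\end{lemma}
\begin{proof}
Let $P$ be a good cell of level $i$ with $N(P)$ occupied, and let $q=q(P)$. In a doubling metric, take all occupied pieces of the prescribed level in $N^+(P)$. By \eqref{eq:N}, they include the piece of the open centre nearest to any $x\in P$.

In $\RR^d$, start with one occupied piece in $N(P)$. This suffices unless $P$ serves some $x_0$ for which $P_{i-1}(x_0)$ is good. In that case $N(P_{i-1}(x_0))$ is not occupied, so $\delta(x_0,U)>4\cdot2^i$. Choose a $2^{i-q/2}$-net of size $O(2^{q(d-1)/2})$ on the sphere of radius $2\cdot2^i$ about $x_0$. For each net point $z$, add the piece containing the open centre $c_z$ nearest to $z$. This centre is within $15\cdot2^i$ of $x_0$, so the piece is inside $N^+(P)$.

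Let $x\in P$ have nearest open centre $c$. The segment $xc$ meets the sphere in a point $v$ at distance at least $2^i$ from both ends. Let $z$ be the net point nearest to $v$. Apply
\[
\|a+e\|\le\|a\|+\frac{\langle a,e\rangle}{\|a\|}+\frac{\|e\|^2}{2\|a\|}
\]
with $e=z-v$, once for $a=v-x$ and once for $a=v-c$. The linear terms cancel, so
\[
\|x-c_z\|\le\|x-z\|+\|z-c\|\le\|x-c\|+2^{i-q}.
\]
Replacing $c_z$ by its piece adds at most another $2^{i-q}$.
\end{proof}

\medskip\noindent{\bf The Value of a Configuration}\\
If $a_j>0$, let $\ell_j=\lceil\log_2a_j\rceil\ge11$, and call a block of $j$ \emph{competing} if its cost for $j$ lies in $[w_j/2,w_j]$. The representative $y$ of such a block satisfies $a_j/2.5\le\delta(j,y)\le2a_j$. If the block has level $i$, then $\delta(j,y)\le3\cdot2^i/\eta$, because its parent is not remote. Since the block itself is remote, we get
\begin{equation}\label{eq:compete}
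\ell_j-t-4\le i\le\ell_j-8 .
\end{equation}

Call $j$ \emph{regular} if $a_j>0$ and $P_i(j)$ is good for all $\ell_j-7\le i\le\ell_j$. We give each client a proxy $x_j$, a \emph{home} piece $T_j$, and a set of pieces $\mathcal T_j$.
\begin{itemize}
\item If $j$ is regular, then $x_j=j$. The set $\mathcal T_j$ consists of the pieces of the competing blocks, each taken at the level of its block. The home $T_j$ is the member of $\mathcal T_j$ that contains $\sigma(j)$.
\item Otherwise $x_j=\sigma(j)$, $\mathcal T_j=\emptyset$, and $T_j$ is the level-$0$ piece $\{\sigma(j)\}$.
\end{itemize}
On each $T\in\mathcal T_j$, the function $w(j,\cdot)$ has a constant value $w(j,T)$, and on $T_j$ it equals $w_j$. For regular $j$, these pieces lie in $N^+(P_{\ell_j}(j))$, and so in one region of level at most $\ell_j+t$. By \eqref{eq:compete}, $|\mathcal T_j|\le K$ for some $K=\eta^{-O(d)}$.

In a configuration, the \emph{estimate} $e_j$ and the \emph{bonus} $\beta_j$ of client $j$ are given by
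\begin{gather*}
\tilde e_j=(1+5\eta)\bigl(\delta(j,x_j)+u(x_j)\bigr)^p+\eta w_j,\qquad
e_j=\begin{cases}\min\{\tilde e_j,w_j\}&\text{if $T_j$ is occupied,}\\ \tilde e_j&\text{otherwise,}\end{cases}\\
\beta_j=\frac\eta K\sum_{T\in\mathcal T_j\text{ occupied}}\bigl(w_j-w(j,T)\bigr).
\end{gather*}
The \emph{value} of the configuration is $\sum_j(e_j-w_j-\beta_j)$.

\begin{lemma}\label{lem:valid}
The value of a configuration is at least $w(U)-w(S)$.
\end{lemma}
\begin{proof}
We have $\beta_j\le\eta\max\{0,w_j-w(j,U)\}$. By \eqref{eq:w} and \eqref{eq:u}, $\tilde e_j\ge w(j,U)+\eta w_j$, so $\tilde e_j-\beta_j\ge w(j,U)$. If $T_j$ is occupied, then $w(j,U)\le w_j$, so also $w_j-\beta_j\ge w(j,U)$.
\end{proof}

\begin{lemma}\label{lem:cheap}
Let $(O,\tau)$ be as in Theorem~\ref{thm:structure}. One can choose for each hierarchy a configuration with $|U|=k$ so that:
\begin{enumerate}
\item for $j\notin J$, always $e_j\le w_j$, and $\Ex[\beta_j]\ge\frac{\eta}{2K}(w_j-w(j,O))$;
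\item for $j\in J$, always $e_j=O(r_j^p)$, and $\Ex[e_j]\le w(j,\tau(j))+O(\eta)\,r_j^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in S\setminus O$, let $\ell_s=\lceil\log_2\delta(s,O)\rceil$. Call $s$ \emph{frozen} if a bad cell of level $\ell_s$ meets $B(s,2^{\ell_s})$. By \eqref{eq:prob}, this has probability $O(\eta)$.

Map each $o\in O$ to a nearest point $\phi(o)\in S$. If $\phi^{-1}(s)$ is nonempty, let $\mu(s)$ be its member closest to $s$. Extend $\mu$ to a bijection $S\to O$, independently of the hierarchy. It fixes $S\cap O$. Obtain $U$ from $O$ by replacing $\mu(s)$ with $s$ for each frozen $s$, and take the labels from Lemma~\ref{lem:labels}.

The set $U$ contains $S\cap O$, and it misses any given $o\in O$ with probability $O(\eta)$. It also contains $\phi(o)$ or $\mu(\phi(o))$, so $\delta(o,U)\le2\delta(o,S)$. Applying this to the point of $O$ nearest to $s$ gives
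\begin{equation}\label{eq:three}
\delta(s,U)\le3\,\delta(s,O)\qquad\text{for all }s\in S .
\end{equation}

{\bf Clients outside $J$.} Here $\sigma(j)\in S\cap O\subseteq U$, so $T_j$ is occupied and $e_j\le w_j$. Suppose $w(j,O)=w(j,o)<w_j$ with $o\in O$. Then $a_j>0$, and $o$ lies in a competing block by the hypothesis on $\tau$. With probability $1-O(\eta)\ge1/2$, the client is regular and $o\in U$. This proves the first item.

{\bf Clients in $J$.} Let $s=\sigma(j)$. We first show that $x_j$ is always served at a level $i$ with $2^i\le2r_j$. If $s\in U$, the level is at most $\ell_j$ for regular $j$, and it is $0$ otherwise. If $s\notin U$, then $s\in S\setminus O$ is not frozen. Let $i'=\max\{\ell_j,\ell_s\}$ for regular $j$, and $i'=\ell_s$ otherwise. The cell $P_{i'}(x_j)$ is good, either by regularity or because $s$ is not frozen. By \eqref{eq:three}, $\delta(x_j,U)\le4\cdot2^{i'}$, so its label is nonempty. Finally $2^{i'}\le2r_j$, since $\delta(s,O)\le r_j$.

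By \eqref{eq:u}, it follows that $u(x_j)=O(r_j)$ and $e_j=O(r_j^p)$. With probability $1-O(\eta)$, the proxy $x_j$ is located at $j$ and $\tau(j)\in U$. (If $a_j=0$, the first condition always holds.) In this event, Lemma~\ref{lem:labels} and \eqref{eq:u} give $u(j)\le\delta(j,\tau(j))+\Xi$, where
\[
\Xi=\sum_{i\ge1:\ 2^i\le2r_j}2^i\Bigl(2\cdot2^{-q(P_i(j))}\,\mathbf 1_{P_i(j)\text{ good}}+12\cdot\mathbf 1_{P_{i-1}(j)\text{ bad}}\Bigr).
\]
Hence $u(j)^p\le\delta(j,\tau(j))^p+O(r_j^{p-1})\,\Xi$. By \eqref{eq:prob}, $\Ex[\Xi]=O(\eta r_j)$. The complementary event contributes $O(\eta)r_j^p$ to $\Ex[e_j]$, and the second item follows.
\end{proof}

\subsection{Finding a Cheap Configuration}\label{sec:dp}

\begin{lemma}\label{lem:dp}
Given a hierarchy, one can find in time $\mathsf T$ a configuration with $|U|\le k$ and value at most
\[
\eta+\min\sum_j\bigl(e_j-w_j+\eta\,|e_j-w_j|-(1-\eta)\beta_j\bigr),
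\]
where the minimum is over all configurations with $|U|\le k$.
\end{lemma}
\begin{proof}
The variables are the labels and one bit for each piece, which says whether it is occupied. We make the tree of regions into a tree decomposition. The bag of a level-$\ell$ region $R$ contains:
\begin{enumerate}
\item[(a)] the bits of the pieces of $R$ and of its children;
\item[(b)] $\Lambda_P$ for each good cell $P$ such that $N^+(P)$ meets $R$ and the level $i$ of $P$ satisfies $i-2t\le\ell\le i+h(P)$;
\item[(c)] for each piece of $R$, the label of the lowest good cell of level above $\ell$ that contains it.
\end{enumerate}
The bags containing $\Lambda_P$ form a connected subtree. Its root is the region of level $i+h(P)$ that contains $N^+(P)$. Each bit lies in at most two bags, which are adjacent.

{\bf Each constraint lies in a bag.} The bit of a piece of positive level is the disjunction of the bits of its subpieces one level down. A level-$0$ bit can be $1$ only at a candidate, and the top bit is $1$. These constraints are covered by (a). Each piece in $\Lambda_P$ must have bit $1$, and each occupied level-$i$ piece in $N(P)$ forces $\Lambda_P\ne\emptyset$. Each such constraint involves one piece and one label, and by (b) it lies in the bag of the region of that piece. The remaining conditions only restrict the domain of a label.

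{\bf The value is a sum of terms, each in a bag.} A bonus has one term for each $T\in\mathcal T_j$, which depends on one bit. Write $e_j-w_j$ as the sum, over good cells $P\ni x_j$, of the terms
\[
\mathbf 1_{P\text{ serves }x_j}\cdot(e_j-w_j).
\]
Let $P^-$ be the next lower good cell containing $x_j$. By \eqref{eq:N}, $P$ serves $x_j$ exactly when $\Lambda_P\ne\emptyset$ and $\Lambda_{P^-}=\emptyset$; at level $0$ the second condition is absent. By (b) and (c), both labels lie in the bag of the region containing $x_j$ at the level of $P^-$. For $P$ of level $0$ we use the leaf $\{x_j\}$. It remains to place the terms that also depend on the bit of $T_j$.

If $j$ is not regular, $T_j$ is occupied only when $x_j$ is served at level $0$, and the leaf contains this bit. Suppose $j$ is regular and $T_j$ is occupied. Then $j$ is served at a level $i\le\ell_j$. If $i\le\ell_j-7$, then $u(j)<a_j/5$, so $\tilde e_j\le w_j$ and the bit has no effect. Thus the bit matters only for $\ell_j-6\le i\le\ell_j$, where $P^-=P_{i-1}(j)$. In this range, $N^+(P)$ and $N^+(P^-)$ both contain $\sigma(j)$. By \eqref{eq:compete} and (b), both labels are in the bag of the region of $T_j$, and we put the term there.

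{\bf The number of states of a bag.} In a doubling metric, a bag has $O(\eta^{-O(d)})$ labels. The pieces available to a label lie in one region at most $3t$ levels above them, so there are $\eta^{-O(d)}$ of them. A state therefore takes $O(\eta^{-O(d)})$ bits.

In $\RR^d$, a label of precision $q$ selects $O(2^{q(d-1)/2})$ out of $O(2^{qd})$ pieces. The number of bits it takes is
\[
O\bigl((q+1)2^{q(d-1)/2}\bigr)=O\bigl(2^{0.8(t-h(P))(d-1)}\bigr).
\]
There are $O(t)$ labels that are of type (c), or of type (b) with $i\ge\ell$. Consider those of type (b) with $i=\ell-m$, where $1\le m\le t$. They have $h(P)\ge m$, so the grid of level $\ell-1$ cuts $N^+(P)$. Hence $P$ is within $O(2^i)$ of a hyperplane of that grid, and within $O(2^\ell)$ of $R$. By volume, there are $O(2^{m(d-1)})$ such cells. The total number of bits is
\[
O\bigl(t\,2^{0.8t(d-1)}\bigr)+\sum_{m=1}^tO\bigl(2^{m(d-1)}\,2^{0.8(t-m)(d-1)}\bigr)=O\bigl(2^{t(d-1)}\bigr)=O(1/\eta^{d-1}).
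\]

{\bf The dynamic program.} Process the tree bottom-up, merging children one at a time. The value of a configuration is then computed by a tree of $O(nH)$ additions, of depth $O(H)$. After each addition, round the result up to the set $\{0\}\cup\{\pm\nu(1+\zeta)^m:m\ge0\}$. Rounding a number $v$ increases it by at most $\zeta|v|+\nu$.

Let $\Sigma$ be the sum of the absolute values of all terms. By induction on the depth, the total increase is at most $(1+\zeta)^{O(H)}(\Sigma+O(nH)\nu)-\Sigma$. This is at most $\eta\Sigma+\eta$ for suitable $\zeta=\Theta(\eta/H)$ and $\nu=\Theta(\eta/(nH))$. Exactly one cell serves $x_j$, so $\Sigma=\sum_j(|e_j-w_j|+\beta_j)$.

For each node, each state of its bag and each rounded partial sum, store a consistent partial assignment with the fewest open centres. At the root, take the least rounded sum achieved with at most $k$ centres. Every configuration with $|U|\le k$ is matched by an entry with the same rounded sum and no more centres. Since rounding is upward, the returned configuration satisfies the claimed bound.

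There are $O(nH)$ nodes, $\eta^{-O(d)}nH$ terms and constraints, and $(\eta^{-1}\log(n\Delta))^{O(1)}$ rounded sums. Together with the number of states, this gives time $\mathsf T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
\textsc{Refine} applies Lemma~\ref{lem:dp} to every hierarchy and returns the set $U$ with the least $w(U)$. Evaluate the sum in Lemma~\ref{lem:dp} at the configurations of Lemma~\ref{lem:cheap}, and average over the hierarchies. A client $j\notin J$ has $e_j-w_j+\eta|e_j-w_j|\le0$. So it contributes at most $-\kappa(w_j-w(j,O))$, where $\kappa=\eta/(4K)$. A client $j\in J$ contributes at most $w(j,\tau(j))-w_j+O(\eta)r_j^p$. Lemma~\ref{lem:valid} now gives the theorem.
\end{proof}

\subsection{Fast Convergence to the Optimum in Stable Instances}

Call a cost function $w'$ \emph{admissible} if $\delta^p\le w'\le(1+\eps)\delta^p$. Its $p$th root is a $(1+\eps)$-perturbation. Consider one round of Algorithm~\ref{alg:main}, and let $\Gamma=w(S)-w(S')$. Define
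\[
w^\theta(j,c)=\begin{cases}w(j,c)&\text{if }c=\sigma(j),\\(1+\theta)\,w(j,c)&\text{otherwise.}\end{cases}
\]
By the choice of $\eta$, we have $\delta^p\le w\le w^\theta\le(1+1.2\theta)\delta^p$. So $w$ and $w^\theta$ are admissible. From now on, $(O,\tau)$ is an optimal solution under $w^\theta$, and $J,D,G$ refer to it.

\begin{lemma}\label{lem:progress}
$\Gamma\ge\theta D/4+\kappa G-\theta/20$. If the algorithm stops in this round, then $(S,\sigma)$ is optimal under $w^\theta$.
\end{lemma}
\begin{proof}
Optimality gives $w(j,\tau(j))\le(1+\theta)w(j,O)$, so Theorem~\ref{thm:structure} applies. Comparing $(O,\tau)$ with $(S,\sigma)$ gives $(1+\theta)\sum_{j\in J}w(j,\tau(j))\le\sum_{j\in J}w_j$. Hence
\[
w(S)-\sum_jw(j,\tau(j))\ge\frac{\theta}{2+\theta}\,D\ge\frac{\theta D}3 .
\]
The inequality follows because $c_0\eta\le\theta/20$. If $\Gamma<\theta/10$, then $D<1$. Distinct candidates are at least $2^{11}$ apart, so $J=\emptyset$ and $\sigma=\tau$.
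\end{proof}

So the output is correct on stable instances of either kind. To bound the number of rounds, let $X=w(S)-\min_{|U|=k}w(U)$.

\begin{lemma}\label{lem:gap}
On a $(1+\eps)$-centre-stable instance, $X\le D+G$. On a $(1+\eps)$-partition-stable instance, $X\le\Gamma+O(D/\theta^2)$.
\end{lemma}
\begin{proof}
In the first case, $O$ is also optimal under $w$, so $X=\sum_j(w_j-w(j,O))\le D+G$.

In the second case, the clusters of $\tau$ are the optimal clusters under every admissible cost function. The optimal cost is then obtained by giving each of them its cheapest centre. We need a form of the centre proximity property of \cite{ABS12}.

\begin{claim}\label{cl:prox}
Let $C$ and $C'$ be distinct clusters of $\tau$, with centres $s$ and $o$. Then $\delta(y,s)\le3\delta(s,o)/\theta$ for all $y\in C$.
\end{claim}
\begin{proof}
We have $w^\theta(y,s)\le w^\theta(y,o)$. Suppose that $w^\theta(y,o)\le(1+3\theta)w^\theta(y,s)$. Lower the cost of the pair $(y,o)$ to $w^\theta(y,s)$, and then multiply all costs by $1+3\theta$. The result is admissible. The cheapest centre of $C$ is now $s$ or $o$, and the other clusters keep their cheapest centres. In the first case, reassigning $y$ to $o$ gives an optimal solution. In the second, reassigning all of $C$ to $o$ does. Either way $y$ joins $C'$, contrary to stability.

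Thus $(1+1.2\theta)\delta(y,o)^p>(1+3\theta)\delta(y,s)^p$, which implies $\delta(y,o)\ge(1+\theta/3)\delta(y,s)$. Now use $\delta(y,o)\le\delta(y,s)+\delta(s,o)$.
\end{proof}

For each cluster $C$ of $\tau$, let $o_C$ minimize $w(C,\cdot)$. If $C\not\subseteq J$, its centre $s$ under $\tau$ lies in $S$, and $C\setminus J=C\cap A$ for $A=\sigma^{-1}(s)$. Distinct clusters $C$ give distinct clusters $A$. Summing over $C\not\subseteq J$,
\begin{align*}
X&\le D+\sum_C\bigl(w(C\cap A,s)-w(C\cap A,o_C)\bigr)\\
&\le D+\sum_C\bigl(w(A,s)-w(A,o_C)\bigr)+\sum_Cw(A\setminus C,o_C).
\end{align*}
The middle sum is at most the gain of \textsc{Recentre}, and so at most $\Gamma$.

For the last sum, let $j\in A\setminus C$. Then $j\in J$ and $\delta(s,\tau(j))\le r_j$. By Claim~\ref{cl:prox}, all of $C$ is within $3r_j/\theta$ of $s$. Some $y\in C$ has $w(y,o_C)\le w(y,s)$, so $\delta(s,o_C)\le3\delta(y,s)\le9r_j/\theta$. Therefore $w(j,o_C)=O(r_j^p/\theta^2)$, and the last sum is $O(D/\theta^2)$.
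\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
In every round but the last, $X\ge\Gamma\ge\theta/10$. Lemma~\ref{lem:progress} then gives $2\Gamma\ge\theta D/4+\kappa G$, and Lemma~\ref{lem:gap} gives $\Gamma\ge\eta^{O(d)}X$. So $X$ shrinks by a factor $1-\eta^{O(d)}$ in each such round. Initially $X=O(n\Delta^2)$. The algorithm therefore stops after $\eta^{-O(d)}\log(n\Delta)$ rounds, each of which takes time $\mathsf T$. By Lemma~\ref{lem:progress}, its output is optimal under a $(1+\eps)$-perturbation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
We discretize in the manner of Matou\v sek \cite{Mat}. Scale $\cX$ to have minimum distance $1$, assume $k\le|\cX|$, and put $\lambda=\eps/3$. Let $\cC'$ contain $\cX$ and, for each power of two $\rho\in[\lambda/4,\Delta]$, the points of $(\lambda\rho/d)\mathbb Z^d$ whose distance to $\cX$ is in $[\rho/2,3\rho]$. This set has size $O(n\eps^{-d}\log(2\Delta/\eps))$ and spread $O(\Delta/\eps^2)$.

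For each $c\in\RR^d$, some $c'\in\cC'$ has $\delta(j,c')\le(1+\lambda)\delta(j,c)$ for all $j$. To see this, first project $c$ onto the convex hull of $\cX$, and let $r$ be its distance to $\cX$. If $r<\lambda/2$, take the nearest client. Otherwise round to the grid with $r/2<\rho\le r$.

Extend any $(1+\lambda)$-perturbation on $\cX\times\cC'$ by setting $\delta'(j,c)=(1+\eps)\delta(j,c)$ for $c\notin\cC'$. Since $(1+\lambda)^2\le1+\eps$, each such $c$ is dominated by $c'$. So optimal solutions over $\cC'$ remain optimal over $\RR^d$. The discrete instance is thus $(1+\lambda)$-partition-stable with the same clusters, and Theorem~\ref{thm:alg} applies.
\end{proof}

\section{Roadmap of the Reduction for Theorem~\ref{thm:hard}}\label{sec:road}

The reduction passes through optimization problems on bits. The following notion is an optimization version of the stable SAT instances of \cite{FKS}. We write $|x-x'|$ for the number of coordinates in which $x$ and $x'$ differ.

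\begin{definition}
A function $E$ of two-valued variables is \emph{$s$-rigid} if there is an $x^*$ with $E(x)\ge E(x^*)+s\,|x-x^*|$ for all $x$. It is \emph{$b$-local} if it is given as a sum of integer-valued terms of absolute value at most $b$, where each term has at most $b$ variables and each variable is in at most $b$ terms.
\end{definition}

\begin{definition}
A \emph{grid energy} is a function $F(z)=\sum_{uv}J_{uv}z_uz_v+\sum_vh_vz_v$ of spins $z_v\in\{\pm1\}$. Here $v$ ranges over a box in $\mathbb Z^d$, $uv$ ranges over its grid edges, and the coefficients are multiples of $1/4$ bounded by a constant.
\end{definition}

Section~\ref{sec:iso} turns a satisfiable formula on $N$ variables into an $\Omega(1)$-rigid local function, with success probability $2^{-6\xi N}$ for any chosen $\xi>0$. Section~\ref{sec:grid} turns that function into an $\Omega(1/L)$-rigid grid energy, where $L=\Theta(N^{1/(d-1)})$. Section~\ref{sec:geo} turns the energy into a $(1+\Omega(1/L))$-stable clustering instance. In these sections $N$ is large, and hidden constants may also depend on $B,\gamma,\xi$.

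\section{A Reduction From \gapsat to Rigid Local Functions}\label{sec:iso}

Let $\viol(x)$ be the number of clauses violated by an assignment $x\in\mathbb F_2^N$.

\begin{theorem}\label{thm:iso}
For all $B$, $\gamma>0$ and $0<\xi\le1/4$, there are $b,s>0$ and a randomized polynomial-time algorithm with the following behaviour. Given an instance of $\gapsat(B,\gamma)$, it fixes some variables and outputs a $b$-local function of the others. If the formula is satisfiable, then with probability at least $2^{-6\xi N}$ this function is $s$-rigid, and its minimizer together with the fixed values violates fewer than $\gamma N$ clauses.
\end{theorem}
\begin{proof}
We use two systems of parity checks. The first handles assignments near the intended minimizer, and the second handles those far from it.

By \cite{CRVW}, there are constants $D_0\ge2$ and $0<\rho<1/2$ for which the following bipartite graph can be built in polynomial time. It has $N$ left vertices of degree $D_0$ and at most $\xi N/2$ right vertices, and every set of $r\le\rho N$ left vertices has at least $3D_0r/4$ neighbours. Splitting right vertices makes their degrees bounded while keeping their number at most $\xi N$. A set of $r\le\rho N$ left vertices has at least $D_0r/2\ge r$ unique neighbours. So the adjacency matrix $Q$, over $\mathbb F_2$, satisfies
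\begin{equation}\label{eq:Q}
|Qy|\ge|y|\qquad\text{whenever }|y|\le\rho N .
\end{equation}

Put $\beta=3/\gamma$. Choose an odd integer $R$ and an integer $W$ so large that
\[
\tfrac12+\tfrac12(1-2\rho)^R+2^{-\beta W}\le2^{-1+\xi/2}.
\]
Pick $m\in\{1,\dots,2N\}$ uniformly. Let $A$ have $m$ independent rows, each the sum over $\mathbb F_2$ of $R$ independent uniform unit vectors. A row is orthogonal to $y$ with probability $\frac12+\frac12(1-2|y|/N)^R$. So for fixed $m$,
\begin{equation}\label{eq:A}
\Ex\bigl[2^{-\beta W|Ay|}\bigr]\le2^{-m+\xi N}\qquad\text{whenever }|y|>\rho N .
\end{equation}
With independent uniform vectors $f$ and $f'$, define
\[
E(x)=\viol(x)+(B+1)\,|Qx+f|+W\,|Ax+f'| .
\]

Suppose the formula is satisfiable, so that $Z=\sum_x2^{-\beta\,\viol(x)}\ge1$. Let $N_v$ count the assignments with $\viol(x)=v$. Some $v$ has $N_v2^{-\beta v}\ge Z/(BN+1)$. As $N_v\le2^N$, this forces $\beta v\le2N$, and so $v<\gamma N$. Condition on $m=\lceil\log_2N_v+3\xi N\rceil$, which has probability $1/(2N)$.

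Fix $x^*$ with $\viol(x^*)=v$. The event that $Qx^*=f$ and $Ax^*=f'$ has probability at least $2^{-m-\xi N}$ and is independent of $A$. Condition on it, so that $E(x^*)=v$.

{\bf Near assignments.} If $|x-x^*|\le\rho N$, then $\viol(x)\ge v-B|x-x^*|$. By \eqref{eq:Q}, $E(x)\ge v+|x-x^*|$.

{\bf Far assignments.} By \eqref{eq:A} and the choice of $v$ and $m$,
\[
\Ex\Bigl[\sum_{|x-x^*|>\rho N}2^{-\beta E(x)}\Bigr]\le Z\,2^{-m+\xi N}\le(BN+1)\,2^{-\beta v-2\xi N}.
\]
With probability at least $1/2$, the sum is at most $2^{-\beta v-\xi N}$. Then every far $x$ has $E(x)\ge v+\xi N/\beta$.

Put $s=\min\{1,\xi/\beta\}$. Given $m$, we have shown that $E$ is $s$-rigid with minimizer $x^*$ with probability at least $2^{-m-\xi N-1}$. These events are disjoint for the $N_v$ choices of $x^*$. So one of them occurs with probability at least $2^{-4\xi N-2}$.

Finally, at most $\xi N$ columns of $A$ have more than $2R/\xi$ ones. Fix those variables uniformly at random. The restricted function is $b$-local for a constant $b$. With probability at least $2^{-\xi N}$, the fixed values agree with $x^*$, and rigidity is preserved. The overall probability is at least $2^{-5\xi N}/(8N)\ge2^{-6\xi N}$.
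\end{proof}

\section{From Rigid Local Functions to Rigid Grid Energies}\label{sec:grid}

We use the wiring strategy of de Berg et al.\ \cite{BBKMZ}, together with spin gadgets in the tradition of Barahona \cite{Bar}. The additional task is to keep track of rigidity.

\begin{theorem}\label{thm:grid}
Fix $b$, $s>0$ and $d\ge2$, and let $L=\lceil(bN)^{1/(d-1)}\rceil$. A $b$-local function $E$ of at most $N$ variables can be transformed in polynomial time into a grid energy $F$ on a box of side $O(L)$. If $E$ is $s$-rigid, then $F$ is $\Omega(1/L)$-rigid, and the minimizer of $E$ can be read from that of $F$.
\end{theorem}

\subsection{Wiring}

We may assume that every variable is in a term and every term has a variable. Place the variables at distinct nodes of the bottom layer of a box $[L]^{d-1}\times\{0,\dots,L'\}$, and the terms at distinct nodes of its top layer. By K\H{o}nig's theorem, the variable--term incidences split into $b$ matchings. Extend each to a permutation of $[L]^{d-1}$.

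Every permutation of this grid is a product of $O(L)$ rounds of disjoint swaps along edges, and the rounds can be found in polynomial time \cite{ACG}. Use the last coordinate as time, with $L'=O(L)$. This gives a path, called a \emph{wire}, for each incidence. Wires have length $O(L)$, and each node lies on at most $2b$ of them.

Give each wire one bit on each of its edges. A node is \emph{faulty} if the two bits of a wire passing through it differ, or if it holds a variable whose wires start with different bits. Let $E_1$ be the sum of the terms of $E$, evaluated on the last bits of their wires, plus a large constant times the number of faulty nodes. Each $x$ has a fault-free extension $\hat x$, with $E_1(\hat x)=E(x)$.

\begin{claim}\label{cl:wire}
If $E$ is $s$-rigid with minimizer $x^*$, then $E_1$ is $\Omega(1/L)$-rigid with minimizer $\hat x^*$.
\end{claim}
\begin{proof}
Let $y$ be a setting of the bits with $f$ faulty nodes. Define $x$ by reading each variable from the first bit of one of its wires. Then $y$ and $\hat x$ agree on all but $O(f)$ wires. So $|y-\hat x^*|=O(L)\cdot(|x-x^*|+f)$, and only $O(f)$ terms take different values at $y$ and at $x$. For a large enough penalty,
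\[
E_1(y)\ge E(x)+f\ge E_1(\hat x^*)+s\,|x-x^*|+f .\qedhere
\]
\end{proof}

\subsection{Node Gadgets}

The function $E_1$ is a sum over nodes. Each summand is a bounded integer function $g$ of the $O(1)$ bits on the edges at its node. Replace each node by a unit cube. Represent each bit by its own \emph{port}, a point in the relative interior of the facet shared by the two cubes. The positions of the ports are taken from a fixed finite list of rational points.

\begin{claim}\label{cl:gadget}
After subdividing the cubes by a sufficiently fine grid of constant resolution, each cube has a quadratic polynomial with bounded integer coefficients and the following properties. Its variables are $0/1$ bits at the ports and at the interior grid points, and its products involve only grid neighbours. For each setting $a$ of the ports, its minimum over the interior bits is $g(a)$ and is attained uniquely.
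\end{claim}
\begin{proof}
Take a circuit of NAND gates and two-way splitters with one output for each setting $a$ of the ports, namely the indicator of $a$. Draw it in the cube with its inputs at the ports. For $d\ge3$ no crossings are needed. For $d=2$, replace each crossing by a planar NAND circuit that exchanges its two inputs \cite{Gold}.

Give each edge of the circuit a bit. A splitter with input $x$ and outputs $y,z$ gets the penalty $(x-y)^2+(x-z)^2$. A gate with inputs $x,y$ and output $z$ gets the penalty $xy+(3-2x-2y)(1-z)$. Each penalty is a nonnegative integer that vanishes exactly on the correct values.

Circuit nodes have degree at most three, so the graph joining bits that share a node can also be drawn without crossings. On a fine enough grid, we can therefore represent the bits by disjoint trees, with each port in the tree of its input bit, so that bits sharing a node have adjacent trees. Place each product on a grid edge between the two trees. Add the penalty $(x-y)^2$ for each tree edge $xy$, and the penalty $x$ for each unused interior point.

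Each setting of the ports now has exactly one extension with no penalty. Multiply all penalties by $1+2\sum_a|g(a)|$, and add $g(a)$ times the output bit for $a$, for every $a$. Only finitely many types of cube occur, so one resolution works for all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Add up the polynomials of Claim~\ref{cl:gadget}, with a penalty $x$ for each grid point on a cube boundary that is not a port. Consider a setting whose port values are $y$. Let $f$ count the cubes whose interior is not optimal for $y$, plus the non-port boundary bits equal to $1$. The value of the setting is at least $E_1(y)+f$. Its distance from the optimal extension of $\hat x^*$ is $O(|y-\hat x^*|+f)$. By Claim~\ref{cl:wire}, the sum is $\Omega(1/L)$-rigid. Substituting $x_v=(1+z_v)/2$ and dropping the constant term gives $F$.
\end{proof}

\section{Reduction From Rigid Grid Energies to \textsc{Stable} \kmeans}\label{sec:geo}

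\begin{theorem}\label{thm:geo}
For $p\in\{1,2\}$, a grid energy $F$ on a box of side $O(L)$ can be transformed in time polynomial in $L$ into an instance in $\RR^d$ of distinct points with polynomially bounded integer coordinates. If $F$ is $\Omega(1/L)$-rigid, then the instance is $(1+\Omega(1/L))$-stable in both senses, and its optimal centres determine the minimizer of $F$.
\end{theorem}
\begin{proof}
We first use weighted clients, and remove the weights at the end.

{\bf The construction.} Call the points of the box \emph{sites}. Let $k$ be their number, and put $M=20d$. Choose vectors $s_v\in\{\pm1\}^d$ such that $s_{u,i}\,s_{v,i}\,J_{uv}\le0$ whenever $v=u+\mathbf e_i$. This can be done by walking along each line in direction $i$. Site $v$ has the two candidates $Mv\pm s_v$. A spin vector $z$ gives the centre set $S_z=\{Mv+z_vs_v\}_v$.

For each edge $v=u+\mathbf e_i$ with $J_{uv}\ne0$, place an \emph{edge client} at $Mu+\frac{M+1}2\mathbf e_i$. It belongs to the sites $u$ and $v$. For each site $v$, place two \emph{anchors} at $Mv\pm s_v/2$, which belong to $v$. Every client is within $0.6M$ of the candidates of its own sites, and at least $0.9M$ from all other candidates.

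Let $g(r)=((M/2+r)^2+d-1)^{p/2}$. With $a=z_us_{u,i}$ and $a'=z_vs_{v,i}$, the cost of the edge client under $S_z$ is
\[
\min\bigl\{g(\tfrac12-a),\,g(a'-\tfrac12)\bigr\}=
\begin{cases}g(-3/2)&\text{if }a'=-1,\\ g(-1/2)&\text{if }a'=1,\ a=1,\\ g(1/2)&\text{if }a'=1,\ a=-1.\end{cases}
\]
The two entries of the minimum are never equal. As a multilinear polynomial, this cost is $-\lambda aa'$ plus terms of degree at most one, where $\lambda=(g(1/2)-g(-1/2))/4>0$. Give the client weight $|J_{uv}|/\lambda$. Its quadratic term is then $J_{uv}z_uz_v$.

Give the anchors $Mv\pm s_v/2$ the weights $W\pm\mu_v$. Under $S_z$, they contribute a constant minus $\mu_v(3^p-1)(\sqrt d/2)^pz_v$. So we can choose $\mu_v=O(1)$, independently of $W$, such that
\[
\cost(S_z)=F(z)+\text{constant}.
\]
Finally, let $W$ be a sufficiently large constant. All weights are then positive and $\Theta(1)$.

{\bf Rigidity of the cost.} Let $z^*$ minimize $F$, and put $O=S_{z^*}$. Let $S$ be any $k$ candidates. If $S$ leaves $f$ sites empty, it uses both candidates at $f$ other sites. Close one centre at each of the latter sites and open one at each of the former. This gives a set $S_z$.

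The anchors of an empty site paid at least $2W(18\sqrt d)^p$. The anchors of any site now pay at most $2W(1.5\sqrt d)^p$. The cost of the edge clients rises by $O(f)$, independently of $W$. For large $W$, therefore, $\cost(S)\ge\cost(S_z)+f$. Let $m\le2f+|z-z^*|$ be the number of sites at which $S$ and $O$ differ. By the rigidity of $F$,
\begin{equation}\label{eq:rigid}
\cost(S)\ge\cost(O)+\Omega(m/L).
\end{equation}

Call a client \emph{affected} if it belongs to one of these $m$ sites. The other clients pay the same under $S$ and $O$. The affected clients pay $O(m)$ in total under $O$. By \eqref{eq:rigid}, if $S\ne O$, their total cost under $S$ is at least $1+\Omega(1/L)$ times their total cost under $O$, which is positive.

{\bf Stability.} Replace each client of weight $\omega$ by $\lceil\omega L^2\rceil$ unweighted clients, placed at spacing $L^{-4}$ along the first axis from its position. All client--candidate distances are $\Omega(1)$. So distances and relative weights change by factors $1\pm O(L^{-2})$.

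Now apply any $(1+c'/L)$-perturbation, for a small constant $c'>0$. An unaffected client still uses a centre at one of its own sites, so it pays the same under $S$ and $O$. The affected clients still pay strictly more under $S$ than under $O$. Hence $O$ is the only optimal set of centres. Moreover, each client is closer to one centre of $O$ than to all the others by a factor $1+\Omega(1)$, so the clusters do not change either. Scaling by $2L^4$ makes all coordinates integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $B,\gamma$ and $\xi\le1/4$, and compose Theorems~\ref{thm:iso}, \ref{thm:grid} and~\ref{thm:geo}. If the formula is satisfiable, then with probability at least $2^{-6\xi N}$ we obtain an instance that is $(1+\eps)$-stable in both senses, with $1/\eps^{d-1}=O(N)$. Its optimal centres give an assignment that violates fewer than $\gamma N$ clauses. These centres can also be recovered from the optimal clusters in polynomial time.

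Choose $c$ so that $c/\eps^{d-1}\le\xi N$. Repeat the reduction $2^{7\xi N}$ times, each time running the assumed algorithm up to its time bound. Accept if some run yields an assignment that violates fewer than $\gamma N$ clauses. This decides $\gapsat(B,\gamma)$ with one-sided error in time $O(2^{9\xi N})$, and $\xi$ was arbitrary.
\end{proof}

\section{Conclusion}

In fixed dimension, any constant amount of stability allows \kmeans and \kmed to be solved exactly in near-linear time. In $\RR^d$, our dependence on $\eps$ is optimal if randomized Gap-ETH holds. Three questions remain. Our running time, like that of \cite{FKS}, depends on $\log\Delta$, and we have not removed this dependence. In doubling metrics, we determine the power of $1/\eps$ in the exponent only up to a constant factor. Finally, our analysis uses perturbations that violate the triangle inequality, so it does not cover instances that are stable only under metric perturbations, as in \cite{AMM17}.

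\appendix
\section{Symmetric Perturbations Suffice}\label{app:sym}

If $\cX$ and $\cC$ overlap, Definition~\ref{def:stable} allows $\delta'(x,y)\ne\delta'(y,x)$. The next lemma shows that $(1+\eps)$-stability under symmetric perturbations, in either sense, implies $(1+\eps/100)$-stability as defined there.

\begin{lemma}
Let $\cC$ be finite or $\RR^d$, and let $\eps'=\eps/100$. Suppose $(S,\sigma)$ is optimal under some $(1+\eps')$-perturbation. Then it is optimal under the symmetric perturbation $\delta''$ that stretches by $1+\eps$ every pair not of the form $\{j,\sigma(j)\}$.
\end{lemma}
\begin{proof}
An optimum under $\delta''$ exists; for $\cC=\RR^d$ this follows from lower semicontinuity. Choose one, $(O,\tau)$, with $|O\cap S|$ as large as possible. In both solutions, a client that is an open centre is assigned to itself. Let $J=\{j:\sigma(j)\ne\tau(j)\}$.

Call $(j,o)$ a \emph{reversed pair} if $j$ and $o$ are distinct clients with $\tau(j)=o$ and $\sigma(o)=j$. Then $j\in S\setminus O$ and $o\in O\setminus S$. Reversed pairs are disjoint subsets of $J$, and each costs $\delta(j,o)^p$ in both solutions. Let $Z$ be their total cost. Let $A$ and $A'$ be the unperturbed costs of the remaining clients of $J$ under $\sigma$ and $\tau$, respectively.

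For a reversed pair $(j,o)$, the cluster $\tau^{-1}(o)$ has a third client $j'$. Otherwise we could replace $o$ by $j$ at no cost and increase $|O\cap S|$. This client lies in $J$ and in no reversed pair, and different pairs give different clients $j'$. By the optimality of $\sigma$,
\[
\delta(o,j)\le(1+\eps')\,\delta(o,\sigma(j'))\le(1+\eps')\bigl(\delta(j',\tau(j'))+\delta(j',\sigma(j'))\bigr).
\]
Hence $Z\le3(A+A')$. The optimality of $(S,\sigma)$ also gives $A+Z\le(1+3\eps')(A'+Z)$. Together these imply $(1-9\eps')A\le(1+12\eps')A'$, and so $A\le(1+\eps)A'$. Under $\delta''$, the clients of $J$ cost $A+Z$ in $(S,\sigma)$ and $(1+\eps)^pA'+Z$ in $(O,\tau)$. So $(S,\sigma)$ is optimal as well.
\end{proof}

\end{document}
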